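# A short proof of the basic properties of Wasserstein spatial depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachoc, González-Sanz, Loubes and Yao proved that Wasserstein spatial depth takes values in $[0,1]$, vanishes at infinity, and is invariant under the isometries of $\mathcal P_2(\mathbb R^d)$ for $d\ge2$. Their proof of invariance rests on Kloeckner's classification of these isometries. We give a short proof that needs no classification. Invariance follows from Brenier's theorem, one compactness argument and the expansion of two squares. The proof also covers $d=1$ and distance-preserving maps that are not surjective. The other two properties follow from the triangle inequality, with an explicit bound at infinity.

## 1. Statement and previous work

For a random vector write $\|X\|^2=\mathbb E|X|^2$. Let $\mathcal P_2(\mathbb R^d)$ be the space of probability measures with finite second moment. Put
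$$W(P,R)=\min\{\|X-Y\|:X\sim P,\ Y\sim R\},\qquad m(P)=W(P,\delta_0).$$
This is the normalization used in Appendix A and in the examples of [1]. The factor $1/2$ in the cost displayed in Section 3.3 of [1] has to be dropped.

Call $(Q,P)$ a *Monge pair* if it has exactly one optimal coupling, and that coupling has the form $(X,T_{Q,P}(X))$. In that case put
$$v_{Q,P}=I-T_{Q,P}\in L^2(Q),\qquad\text{so that}\qquad \|v_{Q,P}\|=W(Q,P).$$
Here $I$ is the identity map, and functions are vector-valued. In any Hilbert space let $\operatorname{sgn}h=h/\|h\|$, with $\operatorname{sgn}0=0$.

The *Wasserstein spatial depth* [1] of $Q$ with respect to a Borel probability measure $\mathbf P$ on $\mathcal P_2(\mathbb R^d)$ is
$$D(Q;\mathbf P)=1-\Big\|\int\operatorname{sgn}(v_{Q,P})\,d\mathbf P(P)\Big\|_{L^2(Q)}.\tag{1}$$
The formula is defined whenever $(Q,P)$ is a Monge pair for $\mathbf P$-almost every $P$. This holds in particular when $Q$ is absolutely continuous, which is the setting of [1].

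**Theorem.** *Let $d,k\ge1$, let $\mathbf P$ be any Borel probability measure on $\mathcal P_2(\mathbb R^d)$, and let $Q\in\mathcal P_2(\mathbb R^d)$ be absolutely continuous.*

*(i) $0\le D(Q;\mathbf P)\le1$.*

*(ii) If $F:\mathcal P_2(\mathbb R^d)\to\mathcal P_2(\mathbb R^k)$ preserves $W$, then $D(F(Q);F_\#\mathbf P)$ is defined and equals $D(Q;\mathbf P)$.*

*(iii) We have*
$$D(Q;\mathbf P)\le2\int\min\Big\{1,\frac{m(P)}{m(Q)}\Big\}\,d\mathbf P(P).$$
*In particular, $D(Q_n;\mathbf P)\to0$ whenever the $Q_n$ are absolutely continuous and $W(Q_n,R)\to\infty$ for some $R$.*

### What was known

The main theorem of [1] is its Theorem 5.1. It consists of (i), of (ii) for isometries with $k=d\ge2$, and of the limit in (iii). The only proof I know of is the one in [1, Appendix A].

For (ii), that proof quotes Kloeckner's description of the isometry group [2, Theorem 1.2]. It then makes a separate computation for each of two families of generators. Kloeckner's theorem in turn relies on his classification of the isometries of $\mathcal P_2(\mathbb R)$ and on Radon's theorem. Lenze [3] recently reproved and extended the classification, using tangent cones, orbifolds and the de Rham decomposition.

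For (iii), the proof in [1] modifies $\mathbf P$ to remove a possible atom, passes to two independent samples, and estimates the cosine between their displacements term by term.

### What is new

The proof below removes the classification, both generator computations, and the modification of $\mathbf P$. It also proves more:

- Invariance holds for $d=1$. This case was excluded in [1] because of the exotic isometries of $\mathcal P_2(\mathbb R)$.
- The map $F$ need not be surjective, and it may change the dimension.
- The decay at infinity is quantitative.

We show directly that the transport maps in (1) exist and are unique at $F(Q)$. We therefore neither need nor prove that $F(Q)$ is absolutely continuous. That holds for bijective isometries with $k=d\ge2$ by [2], but it fails for the map induced by $\mathbb R^d\subset\mathbb R^{d+1}$.

### Ideas and tools used

The idea that inner products of displacements are determined by the metric comes from the theory of Wasserstein tangent cones [4, 5]; see also [3]. Lemma 1 below is the standard stability of optimal maps. Step 1 of Proposition 2 is one half of the known formula for the derivative of $W^2$ [4, 6]. Step 2 is related to the theorem of Alfonsi and Jourdain [6] that differentiability of $W^2$ characterizes Monge pairs.

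None of these results is assumed. Besides the definition of the complete separable metric space $(\mathcal P_2,W)$, we use three textbook facts from optimal transport [7, Theorem 2.12, Lemma 7.6, Theorem 7.12].

- **Brenier's theorem.** If $Q$ is absolutely continuous, then $(Q,P)$ is a Monge pair for every $P$.
- **Gluing.** Let $X$ be a random vector and $\pi$ a coupling whose first marginal is the law of $X$. After enlarging the probability space, there is $Y$ with $(X,Y)\sim\pi$. One samples $Y$ from $\pi(\cdot\mid X)$ with fresh randomness. This may be done countably many times.
- **Convergence.** Convergence in $W$ implies weak convergence and uniform integrability of $|x|^2$.

## 2. Proof of the theorem

### Range and decay

Part (i) holds because an average of vectors in the unit ball lies in the unit ball.

For (iii), let $a\ne0$ and $b$ be vectors in a Hilbert space. The identity
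$$\|a\|(\operatorname{sgn}a-\operatorname{sgn}b)=(a-b)+(\|b\|-\|a\|)\operatorname{sgn}b$$
gives the classical bound $\|\operatorname{sgn}a-\operatorname{sgn}b\|\le2\|a-b\|/\|a\|$. In $L^2(Q)$ we have $\|I\|=m(Q)>0$ and $\|I-v_{Q,P}\|=\|T_{Q,P}\|=m(P)$. Since $\|\operatorname{sgn}I\|=1$,
$$D(Q;\mathbf P)\le\int\|\operatorname{sgn}I-\operatorname{sgn}v_{Q,P}\|\,d\mathbf P(P)\le2\int\min\Big\{1,\frac{m(P)}{m(Q)}\Big\}\,d\mathbf P(P).$$
If $W(Q_n,R)\to\infty$, then $m(Q_n)\to\infty$, and the bound tends to $0$ by dominated convergence.

### Invariance

**Lemma 1.** *Let $(Q,R)$ be a Monge pair with map $T$, and let $X\sim Q$. Suppose that $Z_n\sim R_n$, $W(R_n,R)\to0$ and $\limsup\|X-Z_n\|\le W(Q,R)$. Then $\|Z_n-T(X)\|\to0$.*

*Proof.* The triples $(X,T(X),Z_n)$ are tight and have uniformly integrable squares. So every subsequence has a further subsequence that converges in law, together with its second moments. The first two entries have a fixed joint law, so the limit has the form $(\bar X,T(\bar X),Z)$ with $\bar X\sim Q$ and $Z\sim R$. Since $\|\bar X-Z\|\le W(Q,R)$, the pair $(\bar X,Z)$ is optimal, and hence $Z=T(\bar X)$. Along this subsequence, $\|Z_n-T(X)\|\to\|Z-T(\bar X)\|=0$. ∎

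Taking $Z_n=T_{Q,R_n}(X)$ shows that $R\mapsto v_{Q,R}$ is continuous where it is defined. Thus the integrand in (1) is measurable.

**Proposition 2.** *Let $Q$ be absolutely continuous and let $F$ preserve $W$. Then $(F(Q),F(P))$ is a Monge pair for every $P$. With $v_P=v_{Q,P}$ and $v'_P=v_{F(Q),F(P)}$,*
$$\langle v'_P,v'_R\rangle_{L^2(F(Q))}=\langle v_P,v_R\rangle_{L^2(Q)}\qquad\text{for all }P,R.$$

*Proof.* We push $Q$ slightly away from $P$ and compute the change in its distance to $R$, before and after applying $F$. Fix $P$, let $X\sim Q$, and let $Q_t$ be the law of $X+tv_P(X)$. Then $W(Q,Q_t)\le t\|v_P\|$. Throughout, $t\to0$ along the sequence $1/n$.

*Step 1: a lower bound before applying $F$.* Couple $Z_t\sim R$ optimally with $X+tv_P(X)$. The triangle inequality gives $\|X-Z_t\|\le W(Q,R)+2t\|v_P\|$. By Lemma 1, $X-Z_t\to v_R(X)$ in $L^2$. Since also $\|X-Z_t\|\ge W(Q,R)$,
$$W(Q_t,R)^2=\|X-Z_t+tv_P(X)\|^2\ge W(Q,R)^2+2t\langle v_P,v_R\rangle+o(t).$$

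*Step 2: an upper bound after applying $F$.* Let $X'\sim F(Q)$. Couple a random vector of law $F(Q_t)$ optimally with $X'$, and write it as $X'+tV_t$. Then $\|V_t\|=W(Q,Q_t)/t\le\|v_P\|$.

For any $Z'\sim F(R)$ optimally coupled with $X'$,
$$W(Q_t,R)^2=W(F(Q_t),F(R))^2\le\|X'-Z'+tV_t\|^2=W(Q,R)^2+2t\langle V_t,X'-Z'\rangle+O(t^2).$$
Comparing with Step 1 gives
$$\liminf_{t\to0}\,\langle V_t,X'-Z'\rangle\ge\langle v_P,v_R\rangle.\tag{2}$$

*Step 3: the case $R=P$.* Let $Y'\sim F(P)$ be optimally coupled with $X'$. Then $\|X'-Y'\|=\|v_P\|$, so (2) gives
$$\|V_t-(X'-Y')\|^2\le2\|v_P\|^2-2\langle V_t,X'-Y'\rangle\le o(1).$$
Thus $Y'=X'-\lim V_t$, and any two such vectors $Y'$ agree almost surely.

Now take any two optimal couplings of $F(Q)$ and $F(P)$. Sample one such vector from each, independently given $X'$. The two vectors agree, so their conditional laws given $X'$ are almost surely the same point mass. Hence $(F(Q),F(P))$ is a Monge pair.

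This holds for every $P$, and so also for $Q_t$. Therefore $V_t=-v'_{Q_t}(X')/t$. The convergence of $V_t$ and inequality (2) now read
$$-v'_{Q_t}/t\to v'_P,\qquad\qquad\langle v'_P,v'_R\rangle\ge\langle v_P,v_R\rangle\quad\text{for all }P,R.\tag{3}$$

*Step 4: the reverse inequality.* For $F$ equal to the identity, the limit in (3) says that $-v_{Q_t}/t\to v_P$. Apply the inequality in (3) to the pair $(Q_t,R)$, divide by $-t$, and let $t\to0$. This gives $\langle v'_P,v'_R\rangle\le\langle v_P,v_R\rangle$. ∎

*Proof of (ii).* The range of $F$ is complete, hence closed, and it carries $F_\#\mathbf P$. By Proposition 2, $D(F(Q);F_\#\mathbf P)$ is therefore defined. Moreover,
$$1-D(Q;\mathbf P)=\Big(\iint\langle\operatorname{sgn}v_P,\operatorname{sgn}v_R\rangle\,d\mathbf P(P)\,d\mathbf P(R)\Big)^{1/2},$$
and $1-D(F(Q);F_\#\mathbf P)$ is the same expression with $v'$ in place of $v$. The two integrands are equal by Proposition 2. ∎

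This completes the proof of the theorem.

**Remark.** Even if one quotes the classification, the two computations in [1] are unnecessary. By [2], a bijective isometry with $k=d\ge2$ sends the law of $X$ to the law of $UX+b$, where
$$UX=A(X-\mathbb EX)+B\,\mathbb EX,\qquad A,B\in O(d),\quad b\in\mathbb R^d.$$
The operator $U$ is unitary on square-integrable random vectors. So $(UX+b,UY+b)$ is optimal whenever $(X,Y)$ is, and its displacement is $U(X-Y)$. Inner products of displacements are thus preserved. This argument leaves the work inside [2], which Proposition 2 avoids.

## 3. Continuity and medians

This section is not needed for the theorem. It gives short proofs of the three remaining theorems of [1, Section 5], under weaker hypotheses.

The first result contains the two continuity theorems of [1, Section 5.4]. Those vary one argument at a time and assume that $\mathbf P$ has no atoms.

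**Proposition 3.** *Let $Q_n$ and $Q$ be absolutely continuous, with $W(Q_n,Q)\to0$. Let $\mathbf P_n\to\mathbf P$ weakly, with $\mathbf P(\{Q\})=0$. Then $D(Q_n;\mathbf P_n)\to D(Q;\mathbf P)$.*

*Proof.* Let $X\sim Q$ and $X_n=T_{Q,Q_n}(X)$, so that $X_n\to X$ in $L^2$. Suppose that $P_n\to P\ne Q$, and put $Z_n=T_{Q_n,P_n}(X_n)$. Then
$$\|X-Z_n\|\le W(Q,Q_n)+W(Q_n,P_n)\to W(Q,P).$$
By Lemma 1 and the continuity of $\operatorname{sgn}$ away from $0$,
$$(\operatorname{sgn}v_{Q_n,P_n})(X_n)\to(\operatorname{sgn}v_{Q,P})(X)\quad\text{in }L^2.\tag{4}$$

By Skorokhod's representation theorem there are random measures $P_n\sim\mathbf P_n$ and $P\sim\mathbf P$, on a separate probability space, with $P_n\to P\neq Q$ almost surely. Average (4) over that space, using dominated convergence, and take norms. Since $h\mapsto h(X_n)$ is a linear isometry on $L^2(Q_n)$, the claim follows. ∎

The second result contains [1, Theorem 5.3]. There $K$ is compact, $\mathbf P$ is finitely supported, and $\mathbf P(\{Q\})=0$.

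**Proposition 4.** *Let $K\subset\mathbb R^d$ be closed, and assume $\int m(P)\,d\mathbf P(P)<\infty$. If an absolutely continuous $Q$ minimizes $\int W(\cdot,P)\,d\mathbf P(P)$ over $\mathcal P_2(K)$, then $D(Q;\mathbf P)\ge1-\mathbf P(\{Q\})$.*

*Proof.* Put $S=\int\operatorname{sgn}(v_{Q,P})\,d\mathbf P(P)$. For $t>0$, let $G_t(x)$ be a Borel choice of a point of $K$ nearest to $x-tS(x)$.

For $x\in K$, the error $|G_t(x)-x+tS(x)|$ is at most $t|S(x)|$. At a Lebesgue density point of $K$ the error is $o(t)$. Otherwise, along a sequence $t\to0$, the set $K$ would miss balls of radius proportional to $t$ at distance $O(t)$ from $x$. Since $Q$ is absolutely continuous, dominated convergence gives $G_t=I-tS+o(t)$ in $L^2(Q)$.

The measure $(G_t)_\#Q$ lies in $\mathcal P_2(K)$, and $W((G_t)_\#Q,P)\le\|G_t-T_{Q,P}\|$. By minimality,
$$0\le\int\frac{\|G_t-T_{Q,P}\|-\|v_{Q,P}\|}{t}\,d\mathbf P(P).$$
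The integrand is bounded in absolute value by $2\|S\|$. As $t\to0$, it tends to $-\langle S,\operatorname{sgn}v_{Q,P}\rangle$ if $P\ne Q$, and to $\|S\|$ if $P=Q$. Hence $0\le-\|S\|^2+\mathbf P(\{Q\})\|S\|$, which gives $\|S\|\le\mathbf P(\{Q\})$. ∎
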